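\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FB}{FB\textmd{-}}
\newcommand{\bfa}{{\boldsymbol a}}
\newcommand{\bfe}{{\boldsymbol e}}
\newcommand{\bfp}{{\boldsymbol p}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfw}{{\boldsymbol w}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bfz}{{\boldsymbol z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A Short Construction of Almost Optimal\\ Functional Batch Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \textit{functional $k$-batch code} stores linear combinations of $s$ bits
on servers so that any $k$ requested linear combinations can be read from
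disjoint sets of servers. Yohananov and Yaakobi proved that $2^s-1$ servers
suffice for $k=\lfloor\frac56 2^{s-1}\rfloor-s$. This paper gives a one-page
elementary proof of their theorem for every $s$. The proof takes a largest
family of requests that can be served by pairs of servers, shows by two
counting arguments that few requests are left, and serves each of those with
at most four servers. It yields the stronger bound
$k=\lfloor 2^{s-1}-\frac23 2^{2s/3}\rfloor$. The optimal value $k=2^{s-1}$
was recently established by a considerably longer algebraic argument, which
is not used here.
\end{abstract}

\section{Introduction}

Batch codes, due to Ishai et al.~\cite{Ishai}, balance the load in a storage
system by letting several users read their data from disjoint groups of
servers. In the \textit{functional} version of Zhang, Etzion, and
Yaakobi~\cite{Zhang}, each server holds one linear combination of $s$
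information bits, and each of $k$ users may ask for any linear combination. A
code of this kind with $N$ servers is called an $\FB(N,s,k)$ code. The
central example is the simplex code, which has one server for each of the
$2^s-1$ nonzero combinations. It was conjectured in~\cite{Zhang} that this
code serves any $2^{s-1}$ requests.

The main theorem of Yohananov and Yaakobi~\cite{YY} is that the simplex code
serves any $\lfloor\frac56 2^{s-1}\rfloor-s$ requests. Their proof combines
several reordering algorithms and a case analysis. We know of two other
routes to this bound. The first is a rainbow matching theorem of Munh\'a
Correia, Pokrovskiy, and Sudakov~\cite{CPS}, proved by a sampling argument.
As noted by Kov\'acs~\cite{Kovacs}, it gives $2^{s-1}-O(2^{15s/16})$
requests, but with the stated constants it reaches the bound of~\cite{YY}
only when $s>100$. The second is the recent proof by Zabokritskiy
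(Yohananov)~\cite{Zab} of the Balister--Gy\H{o}ri--Schelp
conjecture~\cite{BGS}, which settles the conjecture of~\cite{Zhang} in full;
see also~\cite{EZ}. That proof writes a signed count of matchings as a
coefficient of a Pfaffian, and finds its $2$-adic valuation through a trace
formula and a parity count of binary trees.

This paper proves the theorem of~\cite{YY} using only alternating paths and
the pigeonhole principle. Suppose that as many requests as possible are
served by pairs of vectors of $\F_2^s$, and that $f$ vectors remain unused.
We show that the unserved requests take at most $2^s/f$ distinct values, and
that each value occurs at most $2^s/f$ times. Thus, if a constant fraction of
the vectors is unused, only a constant number of requests is left, and we can
afford four servers for each of them.

Several ingredients are borrowed. The exchange in Lemma~\ref{lem:exchange}
goes back to M.~Hall~\cite{Hall}; see Hollmann et al.~\cite{HKRS} for its use
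in batch codes. The lemma is a variant of the \emph{FindGoodOrBadRequest}
procedure of~\cite{YY}, with a shorter proof. The graphs below, and the idea
of building a recovery set of size four from two pairs with equal sums, also
come from~\cite{YY}. Finding a short augmenting path by averaging is a
standard device~\cite{HK}. The new step is Lemma~\ref{lem:few}. Where the
counting in~\cite{YY} uses two distinct requests and stops at
$\frac23 2^{s-1}$ pairs, this lemma uses all the unserved requests at once.
No result from these papers is assumed.

Section~\ref{sec:defs} fixes the terminology and states the results.
Section~\ref{sec:main} contains the entire proof of the main theorem.
Section~\ref{sec:more} recovers the other functional batch codes
of~\cite{YY} from the same exchange lemma, and Section~\ref{sec:conc}
concludes.

\section{Definitions}\label{sec:defs}

Throughout, $s$ is a positive integer, $n=2^s$, and $[k]=\{0,1,\dots,k-1\}$.
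A linear combination of the information bits is identified with its
coefficient vector in $\F_2^s$.

\begin{definition}
An $\FB(N,s,k)$ code is a list of $N$ nonzero vectors of $\F_2^s$, the
\textbf{servers}, with the following property. For all nonzero
\textbf{requests} $\bfv_0,\dots,\bfv_{k-1}\in\F_2^s$, repetitions allowed,
there are disjoint \textbf{recovery sets} $R_0,\dots,R_{k-1}$ of servers such
that the vectors in $R_i$ sum to $\bfv_i$ for all $i\in[k]$. For $k\leq0$ the
condition is empty.
\end{definition}

We let recovery sets contain the zero vector as well. It can be deleted at
the end without changing any sum.

\begin{definition}
A \textbf{pair} is a set $\{\bfx,\bfy\}$ of two distinct vectors of $\F_2^s$,
and its \textbf{sum} is $\bfx+\bfy$. A \textbf{matching} is a family of
disjoint pairs. A vector that lies in none of them is \textbf{free}. A
\textbf{rearrangement} of a matching is a matching obtained from it by
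replacing some of its pairs with translates of themselves.
\end{definition}

The translate $\{\bfx+\bfa,\bfy+\bfa\}$ has the same sum as $\{\bfx,\bfy\}$.
Hence a recovery set that is a union of pairs of a matching remains valid
after any rearrangement.

The results to be reproved are the following, part~(a) being the main one.

\begin{theorem}[\cite{YY}]\label{thm:YY}
For every $s$, there exist
\begin{enumerate}
\item[(a)] an $\FB(2^s-1,s,\lfloor\frac56 2^{s-1}\rfloor-s)$ code;
\item[(b)] an
$\FB(2^s+\lceil(3\alpha-2)2^{s-2}\rceil-1,s,\lfloor\alpha2^{s-1}\rfloor)$
code for every $\frac23\leq\alpha\leq1$;
\item[(c)] an $\FB(2^{s+1}-2,s,2^s)$ code.
\end{enumerate}
\end{theorem}

Part~(a) will follow from a stronger statement.

\begin{theorem}\label{thm:main}
If $k\leq\frac n2-\frac23n^{2/3}$, then the nonzero vectors of $\F_2^s$ form
an $\FB(2^s-1,s,k)$ code, with recovery sets of size at most four.
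\end{theorem}

\section{A Construction of
$\FB(2^s-1,s,\lfloor 2^{s-1}-\frac23 2^{2s/3}\rfloor)$ Codes}\label{sec:main}

\subsection{Alternating Paths}

Given a matching and a nonzero vector $\bfa$, the \textbf{$\bfa$-graph} has
vertex set $\F_2^s$ and two kinds of edges: the pairs of the matching, and
the $n/2$ \textbf{$\bfa$-edges} $\{\bfx,\bfx+\bfa\}$. A pair with sum $\bfa$
gives two parallel edges. Free vectors have degree one and all other vectors
have degree two. The components are therefore cycles and paths on which the
two kinds of edges alternate, and the ends of the paths are exactly the free
vectors. Below, a \emph{path} means such a component. A path begins and ends
with an $\bfa$-edge, so its $\bfa$-edges partition its vertices and outnumber
its pairs by one.

\begin{lemma}\label{lem:exchange}
Let $\bfx,\bfy,\bfz$ be distinct free vectors of a matching, and let
$\bfv,\bfv'$ be nonzero vectors with $\bfv+\bfv'=\bfx+\bfy$. Then some
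rearrangement has two free vectors whose sum is $\bfv$ or $\bfv'$.
\end{lemma}

\begin{IEEEproof}
Let $\bfp=\bfx+\bfv=\bfy+\bfv'$. It is enough to make $\bfp$ free while
keeping one of $\bfx,\bfy$ free. If $\bfp=\bfz$, there is nothing to do.
Otherwise put $\bfa=\bfp+\bfz$, let $P$ be the vertex set of the path of the
$\bfa$-graph that starts at $\bfz$, and let $\bfz'$ be its other end.

Translate every pair on this path by $\bfa$. These pairs partition
$P\setminus\{\bfz,\bfz'\}$, and $P+\bfa=P$, so their translates partition
$P\setminus\{\bfz+\bfa,\bfz'+\bfa\}$. We obtain a rearrangement in which
$\bfp=\bfz+\bfa$ is free. At least one of $\bfx,\bfy$ differs from $\bfz'$.
That vector lies outside $P$, so it is still free.
\end{IEEEproof}

\begin{example}
Let $s=3$ and let the matching consist of the single pair $\{011,101\}$. Take
$\bfx=100$, $\bfy=000$, $\bfz=010$, $\bfv=111$, and $\bfv'=011$. Then
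$\bfp=011$, $\bfa=001$, and the path is $010,011,101,100$. The pair moves to
$\{010,100\}$. Now $\bfx$ is covered, but $\bfp$ and $\bfy$ are free and sum
to $\bfv'$.
\end{example}

\subsection{Recovery Sets of Size 2}

A \textbf{partial solution} is a matching whose pairs are assigned to
distinct indices $i\in[k]$, so that the pair assigned to $i$ has sum
$\bfv_i$. The requests with the other indices are \textbf{unserved}.

\begin{lemma}\label{lem:few}
Suppose that a partial solution with the largest possible number of pairs has
$f\geq3$ free vectors. Then at most $(n/f)^2$ requests are unserved.
\end{lemma}

\begin{IEEEproof}
\emph{The unserved requests take at most $n/f$ values.} Let $F$ be the set of
free vectors, and let $\bfv\neq\bfv'$ be two unserved values. If $F+\bfv$ and
$F+\bfv'$ intersect, then $\bfv+\bfv'=\bfx+\bfy$ for distinct
$\bfx,\bfy\in F$, and Lemma~\ref{lem:exchange} lets us serve one more
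request. By maximality, the sets $F+\bfv$ for distinct unserved values $\bfv$
are disjoint. Each has $f$ elements, so there are at most $n/f$ of them.

\emph{Each value $\bfv$ is unserved at most $n/f$ times.} The $\bfv$-graph
has $f/2$ paths and $n/2$ $\bfv$-edges, so some path has $j\leq n/f$
$\bfv$-edges. If $j$ copies of $\bfv$ were unserved, we could discard the
$j-1$ pairs on this path and assign its $j$ $\bfv$-edges to these copies.
This would give a larger partial solution.
\end{IEEEproof}

\subsection{Recovery Sets of Size 4}

\begin{lemma}\label{lem:four}
Suppose that a matching has $h\geq5$ free vectors and that
$\binom h2\geq n$. Then for every nonzero $\bfv$, some rearrangement has two
or four distinct free vectors whose sum is $\bfv$.
\end{lemma}

\begin{IEEEproof}
There are only $n-1$ possible sums, so two different pairs of free vectors
have the same sum $\bfw$. Different pairs with equal sums are disjoint. If
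$\bfw=\bfv$, we are done. Otherwise add one of the two pairs to the matching,
and call the other $\{\bfx,\bfy\}$. At least three vectors are still free, so
Lemma~\ref{lem:exchange} applies with $\bfv'=\bfv+\bfw$. It gives two free
vectors with sum $\bfv$ or $\bfv+\bfw$. Now remove the added pair, which may
have moved but still has sum $\bfw$. In the first case the two vectors
suffice. In the second case we take them together with the removed pair.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Put $q=n^{2/3}$. Take a partial solution with the largest number of pairs,
and let $u$ be the number of unserved requests. We may assume that $u\geq1$.
The number of free vectors is
\[
f=n-2(k-u)\geq\tfrac43q+2u>3,
\]
so Lemma~\ref{lem:few} gives $uf^2\leq n^2=q^3$. It follows that $u<q/3$,
since otherwise $f\geq2q$ and $uf^2\geq\frac43q^3$.

Serve the remaining $u$ requests one at a time by Lemma~\ref{lem:four},
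adding each new recovery set to the matching as one or two pairs. The earlier
recovery sets stay valid, because their pairs are only translated. Before
each step, the number of free vectors is
\[
h\geq f-4(u-1)\geq\tfrac43q-2u+4>\tfrac23q+4 .
\]
Thus $h\geq5$, and by the AM--GM inequality
\[
\tbinom h2>\tfrac12\big(\tfrac23q+3\big)^2>\tfrac29q^2+2q
\geq\tfrac43q^{3/2}>n .
\]
Hence Lemma~\ref{lem:four} applies at every step.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:YY}(a)]
Let $k=\lfloor\frac56 2^{s-1}\rfloor-s$, so that
$k\leq\frac n2-(\frac n{12}+s)$. For $s\geq7$, the AM--GM inequality gives
\[
\tfrac n{12}+s\geq\tfrac n{24}+\tfrac n{24}+7
\geq\big(\tfrac{21}{64}n^2\big)^{1/3}>\tfrac23n^{2/3},
\]
and Theorem~\ref{thm:main} applies. It also applies for $s=4,5,6$, where
$k=2,8,20$ and $\frac n2-\frac23n^{2/3}$ exceeds $3,9,21$, respectively. For
$s\leq3$ we have $k\leq0$.
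\end{IEEEproof}

\section{Constructions with Additional Servers}\label{sec:more}

For completeness we also prove parts (b) and (c) of Theorem~\ref{thm:YY}.
Here we follow the strategy of~\cite{YY}, with Lemma~\ref{lem:exchange} in
place of its algorithms. Let $\bfe=(0,\dots,0,1)$.

\begin{lemma}\label{lem:upto}
Let $\bfv_0,\dots,\bfv_{t-1}$ be nonzero, where $t\leq n/2-1$. There is a
matching with pairs $Q_i$, $i\in[n/2-1]$, such that $Q_i$ has sum $\bfv_i$ or
$\bfv_i+\bfe$ for $i<t$, and sum $\bfe$ for $i\geq t$.
\end{lemma}

\begin{IEEEproof}
Start with $n/2-1$ of the $\bfe$-edges. For each $i<t$ with $\bfv_i\neq\bfe$
in turn, delete $Q_i$. This leaves four free vectors, two of which sum to
$\bfe$. Lemma~\ref{lem:exchange} with $\bfv=\bfv_i$ and $\bfv'=\bfv_i+\bfe$
supplies a new pair $Q_i$.
\end{IEEEproof}

Such a matching has two free vectors. By translating the whole matching we
can make any prescribed vector free. One further request can therefore be
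served by a single server.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:YY}(c)]
Append a zero coordinate to each of the $2^s$ requests. Apply
Lemma~\ref{lem:upto} in $\F_2^{s+1}$ to all but the last request, and serve
the last one by a single vector. Now delete the extra coordinate. All the
sums become correct, and the servers are two copies of $\F_2^s$. Discarding
the two zero vectors leaves $2^{s+1}-2$ servers.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:YY}(b)]
Let $k=\lfloor\alpha n/2\rfloor$, and assume that $k\geq1$. To the nonzero
vectors of $\F_2^s$ add $c=\lceil(3\alpha-2)n/4\rceil$ servers that store
$\bfe$, and note that $c\geq(3k-n)/2$. Apply Lemma~\ref{lem:upto} with
$t=k-1$. For $i<t$, call $Q_i$ \emph{good} if its sum is $\bfv_i$ and
\emph{bad} otherwise. Among the matchings that satisfy the lemma, choose one
with the fewest bad pairs.

Suppose that, in the $\bfe$-graph, a bad pair lies on a path or two bad pairs
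lie on one cycle. Deleting this pair, or these two pairs, splits the
component into two parts. Let $S$ be the vertex set of one part, so that
$S+\bfe=S$. In the original matching, replace every $\bfx\in S$ by
$\bfx+\bfe$. The result is a matching in which the one or two chosen pairs
have become good and all other sums are unchanged. This contradicts
minimality.

Hence the bad pairs lie on distinct cycles. A bad pair has sum
$\bfv_i+\bfe\neq\bfe$, so its cycle contains another pair. That pair is good,
because a pair with sum $\bfe$ forms a cycle of length two. Therefore at most
$t/2$ pairs are bad.

Translate the matching so that $\bfv_{k-1}$ is free and serves itself. The
$n/2-k$ pairs $Q_i$ with $i\geq t$ and the $c$ additional servers provide
$n/2-k+c\geq k/2$ disjoint sets with sum $\bfe$. Adjoining a different one of
them to each bad pair completes the recovery sets.
\end{IEEEproof}

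\section{Conclusion}\label{sec:conc}

Three short lemmas show that the simplex code serves any
$\lfloor2^{s-1}-\frac23 2^{2s/3}\rfloor$ requests, which implies the main
theorem of~\cite{YY} for every $s$. The proof also finds the recovery sets in
time polynomial in $n$. Indeed, Lemma~\ref{lem:few} needs only a partial
solution that neither of the two moves in its proof can enlarge, and such a
solution is reached after at most $k$ moves. The method does not reach the
optimal value $2^{s-1}$ of~\cite{Zab,EZ}, for which an efficient decoding
procedure is left open in those papers. It would be interesting to know
whether exchanges along alternating paths can close the remaining gap.

\end{document}
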